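\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[prop]{Remark}
\theoremstyle{definition}
\newtheorem{exam}[prop]{Example}
\numberwithin{equation}{section}

\newcommand{\bP}{{\mathbb P}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\rH}{{\mathrm H}}
\newcommand{\tS}{\widetilde{\Sigma}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Am}{Am}
\DeclareMathOperator{\Burn}{Burn}
\DeclareMathOperator{\Sha}{Sha}

\begin{document}
\title[Incompressible curves and cohomology]
{Incompressible curves and the cohomology of rational $G$-surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

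\begin{abstract}
For any action of a finite group $G$ on a smooth projective rational
surface $X$, we give a formula for $\rH^1(G,\Pic(X))$ in terms of two
birational invariants: the incompressible curves, taken as disjoint
abstract curves with group action, and the set of abelian subgroups with a
fixed point. If some nontrivial element fixes a curve of positive genus,
the first invariant suffices, so that the cohomology is determined by the
incompressible part of the equivariant Burnside class. We also describe
all remaining actions with nonzero cohomology.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec.intro}
Let $X$ be a smooth projective rational surface over $\C$, with a faithful
regular action of a nontrivial finite group $G$. The group
\begin{equation}
\label{eqn.H1}
\rH^1(G,\Pic(X)),
\end{equation}
whose study goes back to Manin \cite{manin}, is a stable $G$-birational
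invariant, and it vanishes for stably linearizable actions. Fixed loci are
much easier to find than the action on $\Pic(X)$, and one would like to
read off \eqref{eqn.H1} from them. The following is known.
\begin{itemize}
\item If $G$ has prime order $p$ and fixes a curve of genus
$\mathsf g\ge 1$, then \eqref{eqn.H1} is $(\Z/p)^{2\mathsf g}$, by
Bogomolov and Prokhorov \cite{BP}. Shinder \cite{shinder} used equivariant
cohomology to treat cyclic groups with maximal stabilizers.
\item On a minimal del Pezzo surface, \eqref{eqn.H1} vanishes if no
nontrivial element fixes a curve of positive genus, by Prokhorov
\cite{pro}.
\item Kresch and Tschinkel \cite{KT} compute the Brauer group
$\Br([X/G])$ of the quotient stack from residues along the curves with
nontrivial generic stabilizer, matched at the points where the curves
meet; see also \cite{PZ}. This yields \eqref{eqn.H1} when $G$ has a fixed
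point.
\item For \emph{cyclic} $G$, the group \eqref{eqn.H1} is determined by the
incompressible part of the class of the action in the equivariant Burnside
group \cite[Sect.\ 6]{KT}.
\end{itemize}

The formula of \cite{BP} involves only a birational invariant of the
action, whereas the algorithm of \cite{KT} takes as input the whole
configuration of curves on a suitable model. We prove a formula of the
first kind for all finite groups, with or without fixed points.

To state it, pass to a model with abelian stabilizers. A curve with
nontrivial generic stabilizer is \emph{incompressible} if it has positive
genus or carries a noncyclic residual action. Let $\Gamma$ be the
\emph{disjoint} union of these curves. Put $Z=\Gamma\sqcup\Phi$, where
$\Phi$ is a finite $G$-set with abelian stabilizers, chosen so that the
same abelian subgroups have fixed points on $Z$ and on $X$. Our main
result, Theorem~\ref{thm.main}, is an isomorphism of finite abelian groups
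\begin{equation}
\label{eqn.intro}
\rH^1(G,\Pic(X))\oplus R\;\cong\;\widetilde{\rH}^3_G(Z,\Z).
\end{equation}
On the right is the reduced equivariant cohomology of $Z$. The group $R$
is found by counting: for a prime power $q$, it has $\max(m_q-1,0)$ cyclic
summands of order divisible by $q$, where $m_q$ is the number of orbits in
$Z$ whose stabilizer contains $(\Z/q)^2$, orbits in $\Gamma$ being counted
with weight $1/2$. The intersections of the curves, their normal bundles,
and the compressible curves do not enter. We obtain similar formulas for
$\Br([X/G])$ and for the Amitsur groups in degrees $2$ and $3$
(Corollary~\ref{cor.brauer}).

Theorem~\ref{thm.burn} then settles how far the statement about Burnside
groups extends beyond cyclic $G$:
\begin{itemize}
\item If some nontrivial element fixes a curve of positive genus, then
\eqref{eqn.H1} is determined by $\Gamma$ alone, hence by the
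incompressible part of the Burnside class.
\item Otherwise \eqref{eqn.H1} vanishes, except for an explicit family of
conic bundles, where it is $\Z/2$.
\end{itemize}
The exception is necessary (Example~\ref{exa.blanc}), and the rational
components of $\Gamma$ cannot be discarded (Section~\ref{sect.Q8}).

Section~\ref{sect.gen} contains preliminaries. In Section~\ref{sect.graph}
we prove a connectedness property of the curves with nontrivial generic
stabilizer. In Section~\ref{sect.comp} we combine it with a reciprocity
law to show that separating the curves changes the cohomology by an
explicit direct summand, and deduce \eqref{eqn.intro}. Examples follow in
Section~\ref{sect.exam}, and Burnside groups are treated in
Section~\ref{sect.burn}.

\section{Generalities}
\label{sect.gen}
We work over $\C$; the Lefschetz principle reduces the case of an
algebraically closed field of characteristic zero to this one. Cohomology
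has coefficients in $\Z$ unless others are indicated. The letter $q$
denotes a prime power $>1$, and $t^+:=\max(t,0)$. To fix a curve means to
fix it pointwise.

\subsection{Finite abelian groups}
For a finite abelian group $M$, let $M_{(p)}$ be its $p$-primary part, and
$r_q(M)$ the number of summands of order divisible by $q$ in a
decomposition into cyclic groups. The numbers $r_q$ are additive in direct
sums and determine $M$. If $\theta\colon\bigoplus_j\Z/d_j\to\Q/\Z$ is
injective on every summand, then
\begin{equation}
\label{eqn.count}
r_q(\ker\theta)=(\#\{j: q\mid d_j\}-1)^+.
\end{equation}
Indeed, on $p$-primary parts, a largest summand maps isomorphically onto
the image, and the kernel is isomorphic to the sum of the others.

For $A\cong\Z/m\oplus\Z/d$ with $d\mid m$ we put $d(A):=d$. Thus
$q\mid d(A)$ if and only if $A$ contains $(\Z/q)^2$. We have
\[
\rH^1(A)=0,\qquad \rH^2(A)=A^\vee,\qquad \rH^3(A)\cong\Z/d(A).
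\]

\begin{lemm}
\label{lem.detect}
For $A$ as above, a class in $\rH^4(A)$ that vanishes on all cyclic
subgroups is zero.
\end{lemm}

\begin{proof}
Let $a,b\in\rH^2(A)$ be the standard characters of the two factors. By the
K\"unneth formula,
$\rH^4(A)=(\Z/m)a^2\oplus(\Z/d)ab\oplus(\Z/d)b^2$. A class vanishing on
both factors is a multiple of $ab$. On the subgroup generated by $(1,1)$,
which has order $m$, the class $ab$ restricts to $m/d$ times a generator,
and this has order $d$.
\end{proof}

\subsection{Equivariant cohomology}
For a $G$-space $T$, let $\rH^i_G(T)$ be the Borel equivariant cohomology.
The reduced group $\widetilde{\rH}^i_G(T)$ is the hypercohomology of $G$
with coefficients in the augmented cochain complex
\[
\Z\to C^0(T)\to C^1(T)\to\cdots,
\]
with $\Z$ in degree $-1$. We put
\[
W(T):=\widetilde{\rH}^3_G(T).
\]
When $T$ is a union of smooth projective curves and points, one may use
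the cochains of a triangulation lifted from $T/G$. So $W(T)$ is computed
by finite linear algebra from the monodromy of $T\to T/G$. There is an
exact sequence
\begin{equation}
\label{eqn.seq}
\rH^3(G)\to\rH^3_G(T)\to W(T)\stackrel{\delta}{\lra}\rH^4(G)\to\rH^4_G(T).
\end{equation}

The reduced cohomology of $X$ consists of $\Pic(X)$ in degree $2$ and $\Z$
in degree $4$, hence
\[
W(X)=\rH^1(G,\Pic(X)).
\]
As $\rH^i(X,\mathcal O_X)=0$ for $i>0$, the exponential sequence identifies
the first four terms of \eqref{eqn.seq}, for $T=X$, with the sequence
\[
\rH^2(G,\C^\times)\to\Br([X/G])\to\rH^1(G,\Pic(X))\to\rH^3(G,\C^\times)
\]
of \cite[Sect.\ 3]{KT}. The \emph{Amitsur groups}, which are the images of
the maps called $\delta_2$ and $\delta_3$ there, are thus
\[
\Am^j(X,G)=\ker\bigl(\rH^{j+1}(G)\to\rH^{j+1}_G(X)\bigr),\qquad j=2,3.
\]

\begin{lemm}
\label{lem.add}
Let $A\subseteq G$ be abelian of rank $\le 2$, with $T^A\ne\emptyset$. Let
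$Y$ be a point, or $\bP^1$ with an $A$-action having a fixed point. Then
\[
W(T\sqcup(G\times_AY))\cong W(T)\oplus\Z/d(A).
\]
\end{lemm}

\begin{proof}
There is an equivariant retraction onto $T$, which splits the long exact
sequence of the pair. The relative group is $\rH^3_A(Y)$. It equals
$\rH^3(A)$, since $\rH^3_A(\bP^1,\mathrm{pt})=\rH^1(A)=0$.
\end{proof}

\subsection{Incompressible curves}
\label{sect.inc}
For an irreducible curve $C\subset X$, let $D_C$ be the subgroup
preserving $C$, let $I_C$ be the subgroup fixing $C$, and put
$n_C:=|I_C|$. The group $I_C$ is cyclic and central in $D_C$, and $C$ is
smooth if $n_C>1$. The stabilizer $G_x$ of a point acts faithfully on
$T_xX$, and linearly in suitable analytic coordinates. Every cyclic
subgroup has a fixed point, by the holomorphic Lefschetz formula.

We call $X$ an \emph{abelian model} if all $G_x$ are abelian. Blowing up
the finitely many points with nonabelian stabilizer produces one, because
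a finite subgroup of $\mathrm{GL}_2$ preserving a line is abelian. On an
abelian model, a curve with $n_C>1$ is \emph{compressible} if it is
rational and $D_C/I_C$ is cyclic, and \emph{incompressible} otherwise. If
$C$ is compressible, then $D_C$ is abelian. In this case either $D_C=I_C$,
or two points of $C$ have stabilizer $D_C$ and all others have stabilizer
$I_C$.

Let $\Gamma$ be the disjoint union of the incompressible curves, with its
$G$-action. It is a $G$-birational invariant. Indeed, two abelian models
are dominated by a third one through blow-ups of orbits, and the
exceptional curve over a point with abelian stabilizer is not
incompressible. The set of abelian subgroups having a fixed point is also
a $G$-birational invariant \cite{RY}.

Let $\Sigma$ be the set of points of an abelian model with nontrivial
stabilizer. Since $G_x$ acts diagonally, $\Sigma$ is the union of a nodal
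curve and finitely many isolated points. The stabilizer of a node
preserves both branches. Moreover, $q\mid d(G_x)$ if and only if $x$ is a
node and $q\mid n_C$ for both curves $C$ through $x$. We write $\tS$ for
the normalization of $\Sigma$. It is the disjoint union of $\Gamma$, the
compressible curves, and the isolated points.

\subsection{Minimal models}
\label{sect.min}
By \cite[Sect.\ 3]{DI}, $X$ can be contracted equivariantly to a surface
$X_0$ which is a del Pezzo surface with $\Pic(X_0)^G\cong\Z$, or a
$G$-conic bundle $\pi\colon X_0\to\bP^1$ with $\Pic(X_0)^G\cong\Z^2$. In
the second case, the components of every singular fiber are exchanged by
some element of $G$. We let $G_K$ be the kernel of the action on the base.

At the node of a singular fiber, the quadratic term of $\pi$ is $uv$, in
suitable coordinates on the tangent space. An element exchanging the
components acts there by
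\begin{equation}
\label{eqn.node}
(u,v)\mapsto(av,bu),
\end{equation}
and on the tangent line of the base by $ab$. So the elements of $G_K$
exchanging the components are reflections of order $2$. The other elements
of $G_K$ act by $\mathrm{diag}(a,a^{-1})$ and form a cyclic group. At a
point where $\pi$ is smooth, the stabilizer in $G_K$ is a cyclic group of
reflections, with mirror transverse to the fiber.

\section{The graph of fixed curves}
\label{sect.graph}
Let $X$ be an abelian model. We define a graph $\Lambda_q$, possibly with
loops. Its vertices are the $G$-orbits of curves $C$ with $q\mid n_C$. Its
edges are the $G$-orbits of points $x$ with $q\mid d(G_x)$, and the edge
of $x$ joins the two curves through $x$.

\begin{prop}
\label{prop.conn}
All edges of $\Lambda_q$ lie in one connected component.

Suppose moreover that $\Lambda_q$ has an edge, and that $X$ is obtained
from a del Pezzo surface $X_0$ with $\Pic(X_0)^G\cong\Z$ by blowing up the
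points with nonabelian stabilizer. Then this component contains every
curve $C\subset X_0$ with $q\mid n_C$.
\end{prop}

\begin{proof}
Blowing up the orbit of $x$ subdivides an edge if $q\mid d(G_x)$, and
otherwise leaves the edges and their endpoints unchanged. So the first
assertion is independent of the model. We may thus assume that $X$ is the
blow-up of a surface $X_0$ as in Section~\ref{sect.min} at the points with
nonabelian stabilizer. Call a curve $C\subset X_0$ with $q\mid n_C$ a
\emph{$q$-curve}. The exceptional curves are disjoint, so an edge lying
over $x\in X_0$ has among its endpoints a $q$-curve through $x$.

\smallskip
\emph{Claim: two $q$-curves $C$, $C'$ meeting at $x\in X_0$ lie in the
same component of $\Lambda_q$.}
Let $q$ be a power of $p$, and $P$ a Sylow $p$-subgroup of $G_x$. After
translating the curves by elements of $G_x$, we may assume that $P$
contains elements $r\in I_C$ and $r'\in I_{C'}$ of order $q$. We may also
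assume $C\ne C'$, so that $r$ and $r'$ are reflections with distinct
mirrors. If they commute, they generate the diagonal group $\mu_q^2$. If
not, then $P$ acts irreducibly on $T_xX_0$. Hence $p=2$, $-1\in P$, and
$P$ is monomial in some basis. One of $r$, $r'$ is then antidiagonal, so
has trace $0$, which forces $q=2$. In both cases $G_x$ contains the
scalars $\mu_q$. If $G_x$ is abelian, $x$ gives an edge joining $C$ and
$C'$. Otherwise the exceptional curve over $x$ is a vertex joined to both.
This proves the claim.

\smallskip
If $\Pic(X_0)^G\cong\Z$, then the sum of the curves in any orbit is ample.
So any two $q$-curves have translates that meet, and both assertions
follow.

Now let $X_0$ be a conic bundle, and suppose that there is an edge, over
$x\in X_0$. Choose $A\cong(\Z/q)^2$ in $G_x$. It acts on the base with a
fixed point, hence through a cyclic group, and so $A\cap G_K$ contains an
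element of order $q$. This element fixes a horizontal curve. Thus
horizontal $q$-curves exist. The orbit of a vertical curve contains a
whole fiber, and so meets every horizontal curve. Therefore, if there is a
vertical $q$-curve, the claim puts all $q$-curves in one component.

Suppose that all $q$-curves are horizontal. The group $A$ is generated by
two reflections of order $q$, so $A\subseteq G_K$. By
Section~\ref{sect.min}, $x$ is the node of a singular fiber, $q=2$, and
the elements preserving both components of this fiber form a proper
subgroup of $G_K$. Let a second edge lie over $x'$. No group is the union
of two proper subgroups, so some $\sigma\in G_K$ exchanges the components
both at $x$ and at $x'$. It fixes a horizontal curve through $x$, which
has degree $\ge2$ over the base since it passes through a singular point
of a fiber. As $\sigma$ has two fixed points on a general fiber, this is
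its only horizontal fixed curve. So this $2$-curve passes through $x'$ as
well, and we conclude by the claim.
\end{proof}

\section{Computing the cohomology}
\label{sect.comp}
In this section $X$ is an abelian model. We begin with a single curve;
related computations for stacky curves are in \cite{poma}, \cite{ach},
\cite{bishop}. If $A$ acts on an open disc $\Delta\subset\C$ through a
character, then the Thom isomorphism gives, for compact supports,
\begin{equation}
\label{eqn.thom}
\rH^3_{A,c}(\Delta)=\rH^1(A)=0.
\end{equation}

\begin{lemm}
\label{lem.curve}
Let $C$ be a curve with $n=n_C>1$. Put $D=D_C$, and let $\bar{\mathsf g}_C$
be the genus of $\bar C=C/D$. Restriction to points gives an exact
sequence
\[
0\to(\Z/n)^{2\bar{\mathsf g}_C}\to\rH^3_D(C)\to
\bigoplus_{[y]\in\bar C}\rH^3(D_y)\stackrel{\rho}{\lra}\Z/n,
\]
in which the first map is split injective and $\rho$ is injective on every
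summand.
\end{lemm}

\begin{proof}
We use the Leray spectral sequence
$\rH^a(\bar C,\mathcal H^b)\Rightarrow\rH^{a+b}_D(C)$, where
$\mathcal H^b$ has stalks $\rH^b(D_y)$. Here $\mathcal H^1=0$, and
$\mathcal H^3$ has finite support. Since $I=I_C$ is central,
$\mathcal H^2$ surjects onto the constant sheaf $I^\vee$, with finitely
supported kernel. This gives the sequence, with first term
$\rH^1(\bar C,I^\vee)$ and with $\rho$ the differential to
$\rH^2(\bar C,I^\vee)$. Removing from $\bar C$ a closed disc that contains
all branch points does not change $\rH^1(\bar C,I^\vee)$ and kills
$\mathcal H^3$. So restriction to the complement splits the first map.

Let $\Delta$ be a small $D_y$-invariant disc around $y$. The same spectral
sequence, with compact supports, gives an exact sequence
\[
\rH^3_{D_y,c}(\Delta)\to\rH^3(D_y)\to\rH^2_c(\Delta/D_y,I^\vee).
\]
Extension by zero identifies the second map with the restriction of
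$\rho$, and \eqref{eqn.thom} shows that it is injective.
\end{proof}

Comparison with the non-free locus is a standard step in the study of
group actions on four-manifolds; see \cite{edmonds}, \cite{shinder} for
cyclic groups. We need it in the following form.

\begin{lemm}
\label{lem.sigma}
The restriction maps $\rH^3_G(X)\to\rH^3_G(\Sigma)$ and
$W(X)\to W(\Sigma)$ are isomorphisms.
\end{lemm}

\begin{proof}
Put $U=X\setminus\Sigma$. By Poincar\'e duality,
\begin{equation}
\label{eqn.rel}
\rH^i_G(X,\Sigma)=\rH^i_c(U/G)=\rH_{4-i}(U/G).
\end{equation}
The two targets are torsion, since $\rH^3(\Sigma,\Q)=0$, while
$\rH^4_G(X,\Sigma)=\Z$. So both maps are surjective.

For injectivity it suffices to show that $\rH^3_G(X,\Sigma)\to\rH^3_G(X)$
is zero. Every loop in $U/G$ lifts to a loop in $U/H$, for some cyclic
$H\subseteq G$. Thus every element of $\rH^3_G(X,\Sigma)$ is a transfer
from some $\rH^3_H(X,\Sigma)$, and we need only show that this group maps
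to zero in $\rH^3_H(X)$. The spectral sequence
$\rH^a(H,\rH^b(X))\Rightarrow\rH^{a+b}_H(X)$ degenerates: an $H$-fixed
point splits off the row $b=0$, and its equivariant class generates the
row $b=4$. By periodicity, multiplication by a generator of $\rH^2(H)$ is
injective on $\rH^3_H(X)=\rH^1(H,\rH^2(X))$. But it kills the image of
$\rH^3_H(X,\Sigma)$, because $\rH^5_H(X,\Sigma)=\rH^5_c(U/H)=0$.
\end{proof}

We now separate the curves. For each $G$-orbit $e$ of nodes of $\Sigma$,
choose a representative, with stabilizer $G_e$, and an ordering of its two
branches. For $\nu\colon\tS\to\Sigma$ we get an exact sequence of
$G$-sheaves
\begin{equation}
\label{eqn.sheaves}
0\to\Z_\Sigma\to\nu_*\Z_{\tS}\to\bigoplus_{\text{nodes}}\Z\to0.
\end{equation}
Put $Q:=\bigoplus_e\rH^3(G_e)$. The long exact sequences in unreduced and
reduced cohomology contain compatible maps
\[
\lambda\colon\rH^3_G(\tS)\to Q,\qquad \lambda\colon W(\tS)\to Q.
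\]
The first takes the difference of the restrictions to the two points over
a node. Part (ii) of the next lemma is the reciprocity law mentioned in
the introduction.

\begin{lemm}
\label{lem.recip}
\
\begin{itemize}
\item[(i)] Pullback identifies $\rH^3_G(X)$ and $W(X)$ with the kernels of
the two maps $\lambda$.
\item[(ii)] There is a homomorphism $\theta\colon Q\to\Q/\Z$ which is
injective on every summand and vanishes on $\lambda(W(\tS))$.
\end{itemize}
\end{lemm}

\begin{proof}
(i) By Lemma~\ref{lem.sigma}, it suffices to see that
$\rH^2_G(\tS)\to\bigoplus_eG_e^\vee$ is surjective. Let $y\in\tS$ lie over
a node. The equivariant Chern class of the divisor $Gy$ restricts to the
tangent character at $y$, and to zero at points outside $Gy$. The two
points over the node lie in different orbits, and their tangent characters
generate $G_e^\vee$.

(ii) By \eqref{eqn.rel}, every $\alpha\in\rH^4_G(\Sigma)$ lifts to
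$\rH^4_G(X)$. Take the degree of the image of a lift in $\rH^4(X)$, and
divide by $|G|$. The result $\int\alpha$ is well defined in $\Q/\Z$, since
the generator of $\rH^4_c(U/G)$ has degree $|G|$ on $X$. It is zero when
$\alpha$ comes from $\rH^4(G)$. We define $\theta:=\int\circ\,\partial$,
where $\partial\colon Q\to\rH^4_G(\Sigma)$ is the connecting map of
\eqref{eqn.sheaves}. For $w\in W(\tS)$, the class $\partial\lambda(w)$
dies in $\widetilde{\rH}^4_G(\Sigma)$, and so comes from $\rH^4(G)$. Hence
$\theta\lambda(w)=0$.

Fix $e$ and put $A=G_e$. Let $C$ be one of the curves through the chosen
node, and $\Delta\subset C$ a small $A$-invariant disc around the node.
The punctured disc $\Delta^*$ is open in $\Sigma$. The sequence
$0\to\Z_{\Delta^*}\to\Z_\Delta\to\Z\to0$, extended by zero and induced to
$G$, maps to \eqref{eqn.sheaves}. So on $\rH^3(A)$ the map $\partial$ is,
up to sign, the composite
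\[
\rH^3(A)\to\rH^4_{A,c}(\Delta^*)\to\rH^4_G(\Sigma).
\]
The first arrow is injective by \eqref{eqn.thom}. By the Leray spectral
sequence the middle group is $\rH^2_c(\Delta^*/A,I_C^\vee)$, of order
$n_C$. For $z\in\Delta^*$, the class of the orbit $Gz$ in $\rH^4_G(X)$ has
degree $|G|/n_C$. Its restriction to $\Sigma$ is supported on $Gz$, and
therefore comes from the middle group. So $\int$ takes the value $1/n_C$
on this group of order $n_C$, and is injective on it.
\end{proof}

Let $e_q$ be the number of edges of $\Lambda_q$. By \eqref{eqn.count},
\begin{equation}
\label{eqn.rq}
r_q(\ker\theta)=(e_q-1)^+.
\end{equation}

\begin{prop}
\label{prop.split}
The map $\lambda\colon\rH^3_G(\tS)\to\ker\theta$ is split surjective.
Consequently,
\[
\rH^3_G(\tS)\cong\rH^3_G(X)\oplus\ker\theta,\qquad
W(\tS)\cong W(X)\oplus\ker\theta,
\]
and $\delta(W(\tS))=\delta(W(X))$.
\end{prop}

\begin{proof}
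We use $\theta$ to identify each $\rH^3(G_e)$ with a subgroup of $\Q/\Z$,
and write elements of $Q$ as combinations of the symbols $e$. Fix a prime
$p$ dividing $|Q|$. Let $q_e$ be the $p$-part of $d(G_e)$, and choose
$e_0$ with $q_{e_0}$ maximal. Then $(\ker\theta)_{(p)}$ is the direct sum
over $e\ne e_0$ of the cyclic groups of order $q_e$ generated by
$(e-e_0)/q_e$. For $q=q_e>1$, we must lift $(e-e_0)/q$ to a class killed
by $q$. Both $e$ and $e_0$ are edges of $\Lambda_q$. By
Proposition~\ref{prop.conn}, it suffices to lift $(e'-e'')/q$ in this way,
for distinct edges $e'$, $e''$ of $\Lambda_q$ with a common vertex $C$.

Choose $y',y''\in C$ over $e'$, $e''$. As $\Z/n_C$ has a unique subgroup
of order $q$, Lemma~\ref{lem.curve} provides a class
$b\in\rH^3_{D_C}(C)\subseteq\rH^3_G(\tS)$ with $qb=0$, whose restrictions
have order $q$ at $y'$ and $y''$ and vanish outside their orbits. Then
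$\lambda(b)$ is supported on $e'$ and $e''$, with coefficients of order
$q$. These sum to zero by Lemma~\ref{lem.recip}(ii). So a multiple of $b$
is the required lift.

The section so obtained also splits $\lambda\colon W(\tS)\to\ker\theta$,
and its image there is killed by $\delta$, by \eqref{eqn.seq}. The
remaining assertions follow from Lemma~\ref{lem.recip}(i).
\end{proof}

A finite $G$-set $\Phi$ with abelian stabilizers is called
\emph{admissible} if the abelian subgroups with a fixed point on
$\Gamma\sqcup\Phi$ are exactly those with a fixed point on $X$. One
example is the union of the sets $G/A$, over all abelian $A$ with
$X^A\neq\emptyset$. We write $N_q(T)$ for the number of $G$-orbits of
points of $T$ whose stabilizer contains $(\Z/q)^2$. For a single curve,
$N_q(C)$ is the number of such $D_C$-orbits.

\begin{theo}
\label{thm.main}
Let $\Phi$ be admissible. Put $Z=\Gamma\sqcup\Phi$ and
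$m_q=\frac12N_q(\Gamma)+N_q(\Phi)$. Then, for every prime power $q$,
\[
r_q\bigl(\rH^1(G,\Pic(X))\bigr)=r_q(W(Z))-(m_q-1)^+.
\]
\end{theo}

\begin{proof}
Let $v_q$ be the number of orbits of compressible curves with
$q\mid d(D_C)$. Each of them contributes $2$ to $N_q(\tS)$, and the other
compressible curves contribute nothing. Each edge of $\Lambda_q$ accounts
for two orbits in $\tS$. Hence
\begin{equation}
\label{eqn.half}
2e_q=N_q(\tS)=N_q(\Gamma)+2v_q.
\end{equation}
In particular, $m_q$ is an integer.

The space $\tS\sqcup\Phi$ is obtained from $\tS$ by adding the orbits in
$\Phi$. It is also obtained from $Z$ by adding the compressible curves and
the isolated points of $\Sigma$; the latter have cyclic stabilizers. The
same abelian subgroups have fixed points on $X$, on $\tS$, and on $Z$, so
Lemma~\ref{lem.add} applies in both cases. With
Proposition~\ref{prop.split} and \eqref{eqn.rq}, it gives
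\[
r_q(W(X))+(e_q-1)^++N_q(\Phi)=r_q(W(Z))+v_q.
\]
If $e_q=0$, then no subgroup $(\Z/q)^2$ has a fixed point, and
$m_q=v_q=N_q(\Phi)=0$. If $e_q>0$, then $m_q\ge1$ by admissibility, and
$e_q-1+N_q(\Phi)-v_q=m_q-1$ by \eqref{eqn.half}.
\end{proof}

\begin{coro}
\label{cor.brauer}
Let $\varepsilon_q=1$ if some subgroup $(\Z/q)^2$ has a fixed point on
$X$, and $\varepsilon_q=0$ otherwise.
\begin{itemize}
\item[(i)] With sums over $G$-orbits of incompressible curves,
\[
r_q(\Br([X/G]))=\varepsilon_q+\sum_{q\mid n_C}2\bar{\mathsf g}_C
+\sum_{N_q(C)>0}\Bigl(\frac{N_q(C)}2-1\Bigr).
\]
\item[(ii)] $\Am^2(X,G)$ consists of the classes in $\rH^3(G)$ that vanish
in $\rH^3_G(\Gamma)$ and on every abelian subgroup with a fixed point.
\item[(iii)] $\Am^3(X,G)$ consists of the classes in $\rH^4(G)$ that
vanish in $\rH^4_G(\Gamma)$ and on every cyclic subgroup. In particular,
it depends only on $\Gamma$.
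\end{itemize}
\end{coro}

\begin{proof}
By Lemma~\ref{lem.curve} and \eqref{eqn.count}, $r_q(\rH^3_G(\tS))$ is the
sum of $2\bar{\mathsf g}_C+(N_q(C)-1)^+$ over the vertices of $\Lambda_q$.
By Proposition~\ref{prop.split} we have to subtract
$(e_q-1)^+=\frac12\sum N_q(C)-\varepsilon_q$. The terms of the
compressible curves cancel, which gives (i).

By Proposition~\ref{prop.split} and \eqref{eqn.seq}, the kernel of
$\rH^i(G)\to\rH^i_G(T)$, for $i=3,4$, is the same for $T=X$ and $T=\tS$.
It is the same for $\tS$ and $Z$, because there are equivariant maps
between them in both directions. This gives (ii) and, with
Lemma~\ref{lem.detect}, also (iii).
\end{proof}

\begin{rema}
\label{rem.cyclic}
Let $G$ be cyclic. Then $\Gamma$ consists of the fixed curves of positive
genus, and $W(X)=\rH^3_G(X)$. As $Q=0$, Lemmas~\ref{lem.curve}
and~\ref{lem.recip} give $\rH^3_G(X)\cong\rH^3_G(\Gamma)$. Since
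$\rH^3(G)=0$, the map $W(X)\to W(\Gamma)$ is injective. If
$\Gamma=\emptyset$, then $W(X)=0$.
\end{rema}

\section{Examples}
\label{sect.exam}

\subsection{The diagonal cubic}
Let $G=(\Z/3)^3$ act diagonally on the surface $w^3+x^3+y^3+z^3=0$. There
is no fixed point, and in \cite[Sect.\ 5.3]{KT} the cohomology is taken
from the arithmetic computation in \cite{CKS}. We recover it from
$\Gamma$, which consists of the four coordinate sections. Each has
$n_C=3$, $\bar{\mathsf g}_C=0$, and $N_3(C)=3$.
Corollary~\ref{cor.brauer}(i) gives $\Br([X/G])\cong(\Z/3)^3$.

The group $\rH^3(G)\cong(\Z/3)^3$ is detected on the three coordinate
subgroups $(\Z/3)^2$, which have fixed points. So $\Am^2(X,G)=0$, and
$\rH^1(G,\Pic(X))\cong\Am^3(X,G)$. For each of the four curves, $\rho$ is
surjective. The Leray spectral sequence then shows that $\rH^4_G(\Gamma)$
is detected on points. By Lemma~\ref{lem.detect}, $\Am^3(X,G)$ is the
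group of all classes that vanish on cyclic subgroups. Now $\rH^4(G)$ is
the sum of the space of quadratic forms on $G$ and the line spanned by the
Bockstein of $x_1x_2x_3$, for a basis $x_1,x_2,x_3$ of $\rH^1(G,\Z/3)$.
The classes in question form this line. Thus
$\rH^1(G,\Pic(X))\cong\Z/3$.

\subsection{The quaternion group}
\label{sect.Q8}
Let $G\subset\mathrm{SL}_2$ be the quaternion group of order $8$,
generated by $(t_0,t_1)\mapsto(it_0,-it_1)$ and
$(t_0,t_1)\mapsto(t_1,-t_0)$. The forms
\[
f=t_0^4+t_1^4,\qquad h=t_0t_1(t_0^4-t_1^4)
\]
are invariant, and $fh$ is squarefree. We let $G$ act, through $t_0$ and
$t_1$ only, on the smooth surfaces
\[
X_1\colon\ w^2=f+z^4,\qquad\qquad X_2\colon\ w^2=fv^2+hz^2.
\]
Here $X_1\subset\bP(1,1,1,2)$ is a del Pezzo surface of degree $2$. The
conic bundle $X_2$ lies in the $\bP^2$-bundle over $\bP^1$ whose fiber
coordinates $w$, $v$, $z$ have weights $2$, $0$, $-1$ with respect to
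$(t_0,t_1)$.

On both surfaces the only curve with nontrivial generic stabilizer is
$E=\{z=0\}$. It is the same $G$-curve $w^2=f$ of genus $1$, and
$G/\{\pm1\}$ acts on it freely. All abelian subgroups of $G$ are cyclic,
so they have fixed points on both surfaces. By
Corollary~\ref{cor.brauer}(i), both Brauer groups are $(\Z/2)^2$. Recall
that $\rH^3(G)=0$ and $\rH^4(G)=\Z/8$.

The surface $X_1$ has two fixed points, so $\rH^1(G,\Pic(X_1))$ has order
$4$. On $X_2$ all stabilizers are cyclic, and $\Gamma=E$. The group
$\rH^4_G(E)$ has order at most $4$, by the Leray spectral sequence, and
$\rH^4(G)$ surjects onto $\rH^4(\Z/4)$. Hence $\Am^3(X_2,G)=\Z/2$, and
$\rH^1(G,\Pic(X_2))$ has order $8$. (Actions of this group with nontrivial
$\Am^3$ were found in \cite{TZ}.)

The input of Theorem~\ref{thm.main} for the two actions differs only in
the two rational incompressible curves over the fixed points of $X_1$. So
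such curves cannot be left out.

\section{Incompressible symbols and the Burnside group}
\label{sect.burn}
The equivariant Burnside group $\Burn_2(G)$ has a direct summand, freely
generated by the incompressible divisorial symbols up to conjugation
\cite[Props.\ 3.4 and 3.6]{KT-vector}. The component of the class of $X$
in this summand is the sum, over the orbits of incompressible curves, of
symbols that record $I_C$, the action of $D_C/I_C$ on $C$, and the normal
character. So it determines the $G$-curve $\Gamma$. We now decide when
$\Gamma$ determines the cohomology. Put
\[
\Sha(X):=\ker\Bigl(\rH^1(G,\Pic(X))\to
\prod_{H\ \text{cyclic}}\rH^1(H,\Pic(X))\Bigr).
\]
This is a $G$-birational invariant.

We call a $G$-conic bundle with invariant Picard rank $2$ \emph{special}
if:
\begin{itemize}
\item it has two disjoint sections that meet different components of
every singular fiber;
\item $G$ permutes these sections through a nontrivial character $\chi$,
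which is trivial on $G_K$;
\item the singular fibers form two $G$-orbits, both of even length.
\end{itemize}
These are among the exceptional conic bundles of \cite[Sect.\ 5]{DI}. The
description of $\rH^1$ in the next proof is well known, cf.\
\cite[Sect.\ 2.4]{KT}, and the case distinction follows \cite{DI}. Conic
bundles with vanishing $\rH^1$ for all subgroups are studied in
\cite{pro}.

\begin{prop}
\label{prop.conic}
Let $X$ be a $G$-conic bundle with $\Pic(X)^G\cong\Z^2$. If
$\Sha(X)\ne0$, then $X$ is special. If $X$ is special, then no nontrivial
element fixes a curve of positive genus, $\rH^1(G,\Pic(X))\cong\Z/2$, and
$X$ is not a del Pezzo surface.
\end{prop}

\begin{proof}
Let $S\subset\bP^1$ be the set of points with singular fiber. For
$H\subseteq G$, let $S_H$ be the set of $s\in S$ over which some element
of $H$ exchanges the components, and put $S_g:=S_{\langle g\rangle}$. We
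have $S_G=S$. Let $V\subset\Pic(X)$ be spanned by the components of
fibers, and let $\mathfrak f$ be the class of a fiber. Then
$\Pic(X)/V=\Z$, and $L:=V/\Z\mathfrak f$ is a sum of copies of $\Z$
indexed by $S$, where exchanging components acts by $-1$.

By Shapiro's lemma, $\rH^1(H,L)$ is the group of $H$-invariant subsets of
$S_H$, under symmetric difference, and restriction to $H'\subseteq H$ is
intersection with $S_{H'}$. For a section $B$, the cocycle $g\mapsto gB-B$
corresponds to $S_H$. Therefore
\begin{equation}
\label{eqn.conic}
\rH^1(H,\Pic(X))=
\ker\bigl(\rH^1(H,L)\to\rH^2(H,\Z\mathfrak f)\bigr)/\langle S_H\rangle.
\end{equation}

Suppose first that $X$ has two sections satisfying the first two
conditions in the definition. For an invariant $T\subseteq S$, let $E_T$
be the sum of the components over $T$ that meet the first section. The
$V$-valued cochain which is $0$ on $\ker\chi$ and $E_T$ elsewhere
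represents $T$ in $\rH^1(G,L)$. Its coboundary is $|T|\mathfrak f$ on
pairs of elements outside $\ker\chi$, and $0$ on other pairs. This
represents $|T|\chi\in\rH^2(G)$. So
\begin{equation}
\label{eqn.even}
\text{$T$ lies in the kernel in \eqref{eqn.conic} for $H=G$}
\iff\text{$|T|$ is even.}
\end{equation}
For special $X$ we get $\rH^1(G,\Pic(X))\cong\Z/2$. A horizontal curve
with $n_C>1$ is fixed by a nontrivial element of $G_K$, and so is one of
the two sections. These have self-intersection $-|S|/2\le-2$. This proves
the assertions about special $X$.

Now assume $\Sha(X)\ne0$. A nonzero class is represented by an invariant
subset $T\ne\emptyset,S$ such that each $S_g$ is contained in $T$ or in
$S\setminus T$. Let $G_0\subseteq G_K$ be the subgroup preserving all
components of all fibers.

Suppose that $G_0=1$. Then $\sigma\mapsto S_\sigma$ is an injective
homomorphism on $G_K$. The sets $S_\sigma$, for $\sigma\ne1$, all lie on
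the same side of $T$, since otherwise some $S_{\sigma\sigma'}$ would meet
both sides. Say they lie in $T$. Take $s\in S\setminus T$ and an element
$g$ exchanging the components over $s$. If $g$ has order $n$ on the base,
then it has order $2n$, by \eqref{eqn.node}. So $1\ne g^n\in G_K$, and
$S_g\supseteq S_{g^n}\cup\{s\}$ meets both sides, a contradiction.

Thus $G_0\ne1$. By Section~\ref{sect.min}, $G_0$ is cyclic, the nodes of
fibers are isolated fixed points, and every other fixed point lies on a
fixed curve transverse to the fiber. So the one-dimensional part of
$X^{G_0}$ meets every fiber transversally in two points, on different
components if the fiber is singular. It is an \'etale double cover of
$\bP^1$, hence a pair of disjoint sections. As $G_0$ is normal, $G$
permutes them through a character $\chi$. An element preserving a singular
fiber exchanges its components exactly when it lies outside $\ker\chi$. So
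$\chi$ is nontrivial. It is trivial on $G_K$, since no $S_g$ equals $S$.
The points of $S/G$ are branch points of the double cover
$\bP^1/\ker\chi\to\bP^1/G$, and there are only two of those. Hence $T$ and
$S\setminus T$ are single orbits. They have even length by
\eqref{eqn.even}, and $X$ is special.
\end{proof}

Let
\[
Z_0:=\Gamma\sqcup\bigsqcup_{H\ \text{cyclic}}G/H.
\]
This $G$-space depends only on $\Gamma$.

\begin{theo}
\label{thm.burn}
\
\begin{itemize}
\item[(i)] Suppose that no nontrivial element of $G$ fixes a curve of
positive genus. Then $\rH^1(G,\Pic(X))$ is $\Z/2$ if $X$ is $G$-birational
to a special conic bundle, and is zero otherwise.
\item[(ii)] Suppose that some nontrivial element of $G$ fixes a curve of
positive genus. Then, for every prime power $q$,
\[
r_q\bigl(\rH^1(G,\Pic(X))\bigr)=
r_q(W(Z_0))-\bigl(\tfrac12N_q(\Gamma)-1\bigr)^+.
\]
In particular, $\rH^1(G,\Pic(X))$ is determined by the incompressible part
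of the class of $X$ in $\Burn_2(G)$.
\end{itemize}
\end{theo}

\begin{proof}
We use the following part of \cite[Thm.\ 1.2]{pro}: on a del Pezzo surface
with invariant Picard rank $1$, if no nontrivial element fixes a curve of
positive genus, then $\rH^1(G,\Pic)$ vanishes.

(i) By Remark~\ref{rem.cyclic}, $\rH^1(G,\Pic(X))=\Sha(X)$. Contract $X$
to a surface $X_0$ as in Section~\ref{sect.min}, and apply either
Prokhorov's theorem or Proposition~\ref{prop.conic}. We note for use below
that the cohomology vanishes in case (i) whenever $X$ is a del Pezzo
surface, since then $X_0$ is one too and cannot be special.

(ii) We may take $X$ to be the blow-up of such an $X_0$ at the points with
nonabelian stabilizer. Let $A_1,\dots,A_t$ represent the conjugacy classes
of those noncyclic point stabilizers on $X$ that have no fixed point on
$\Gamma$. Theorem~\ref{thm.main} applies to
$Z=Z_0\sqcup\bigsqcup_iG/A_i$. In the exact sequence
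\[
\bigoplus_i\rH^3(A_i)\to W(Z)\to W(Z_0)\to\bigoplus_i\rH^4(A_i),
\]
the last map is, up to sign, $\delta$ followed by restriction. Classes in
$\delta(W(Z_0))$ vanish on all cyclic subgroups, so this map is zero by
Lemma~\ref{lem.detect}.

Fix a prime $p$, and let $q$ run over its powers. If $p$ divides no
$d(A_i)$, then $W(Z)_{(p)}\cong W(Z_0)_{(p)}$ and
$m_q=\frac12N_q(\Gamma)$, and we are done.

So let $p\mid d(A_1)$. An edge of $\Lambda_p$ with stabilizer $A_1$ has
compressible endpoints. By Section~\ref{sect.inc}, all edges at these
vertices have stabilizer conjugate to $A_1$. By
Proposition~\ref{prop.conn}, every edge of $\Lambda_p$ then has stabilizer
conjugate to $A_1$, and all vertices in the component of the edges are
compressible. Hence $N_q(\Gamma)=0$ and $m_q\le1$.
Theorem~\ref{thm.main} gives $W(X)_{(p)}\cong W(Z)_{(p)}$, and this group
surjects onto $W(Z_0)_{(p)}$. It therefore suffices to embed $W(X)_{(p)}$
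in $W(Z_0)$.

Since cyclic subgroups have fixed points, the map $\Gamma\to X$ extends
equivariantly to $Z_0$. By Remark~\ref{rem.cyclic}, applied to the cyclic
subgroups of $G$, the kernel of $W(X)\to W(Z_0)$ lies in $\Sha(X)$. If
$X_0$ is a conic bundle, then $\Sha(X)=0$, by
Proposition~\ref{prop.conic} and our hypothesis. If $X_0$ is a del Pezzo
surface with invariant Picard rank $1$, then the second part of
Proposition~\ref{prop.conn} shows that every curve on $X_0$ with
$p\mid n_C$ is rational. By the note in (i), $\rH^1(P,\Pic(X_0))=0$ for a
Sylow $p$-subgroup $P$, and so $W(X)_{(p)}=0$. In both cases we have the
required embedding.
\end{proof}

The hypothesis in Theorem~\ref{thm.burn}(ii) cannot be dropped.

\begin{exam}
\label{exa.blanc}
Let $X$ be the minimal resolution of the surface $xy=t_0^4-t_1^4$ in
$\bP(1,1,2,2)$. Let $G\cong\Z/4\oplus\Z/2$ be generated by the maps
sending $(t_0:t_1:x:y)$ to
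\[
(t_1:t_0:y:-x)\qquad\text{and}\qquad(t_0:-t_1:x:y).
\]
Projection to $t=t_1/t_0$ makes $X$ a special conic bundle. The sections
are the two exceptional curves, and the orbits of singular fibers lie over
$\{\pm1\}$ and $\{\pm i\}$. Thus $\rH^1(G,\Pic(X))\cong\Z/2$; this is the
exceptional action in Blanc's classification of abelian groups that fix no
curve of positive genus \cite{blanc}.

Neither of the two sections, and no fiber, is $G$-invariant. So every
curve with $n_C>1$ is rational, with $|D_C/I_C|\le2$, and
$\Gamma=\emptyset$. A faithful diagonal action of $G$ on $\bP^2$ also has
$\Gamma=\emptyset$, but its cohomology vanishes. Hence the incompressible
part of the Burnside class does not always determine the cohomology, and
the abelian subgroups with fixed points are needed in
Theorem~\ref{thm.main}.
\end{exam}

\end{document}
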